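# Small rank after few deletions: optimal algorithms beyond $\mathcal R_c$-treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiben, Ganian, Hamm and Kwon proved that Chromatic Number, Hamiltonian Cycle and Max-Cut are fixed-parameter tractable (FPT) parameterized by $\mathcal R_c$-treewidth. We extend this to a strictly more general parameter, which also generalizes sm-width: the least $k$ such that every cut of some branch decomposition has rank at most $c$ after deleting $k$ vertices. For fixed $c$, given only the graph, we count Hamiltonian cycles and solve Max-Cut and Edge Dominating Set in time $2^{O(k)}n^{O(1)}$. We solve Chromatic Number in time $2^{O(k\log k)}n^{O(1)}$. These bounds are optimal under the Exponential Time Hypothesis (ETH). We also prove a converse: assuming ETH, every width defined by a monotone, 1-Lipschitz measure of cuts for which Max-Cut is FPT is dominated by one of our parameters.

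## 1. Introduction

Graphs $G=(V,E)$ are simple, and input graphs have $n\ge3$ vertices. Ranks are over $\mathrm{GF}(2)$.

### Previous results

Chromatic Number, Hamiltonian Cycle, Max-Cut and Edge Dominating Set are FPT parameterized by treewidth, but W[1]-hard parameterized by clique-width or rank-width [9, 10]. Two intermediate parameters are relevant here.

**$\mathcal R_c$-treewidth.** Choose $X\subseteq V$ so that every component $C$ of $G[X]$ has rank-width at most $c$. The *torso* is obtained by making each $N(C)$ a clique and deleting $X$. The $\mathcal R_c$-treewidth $\mathrm{tw}_{\mathcal R_c}(G)$ is the least treewidth of a torso.

The main result of Eiben, Ganian, Hamm and Kwon [6] is that the first three problems are FPT in $k=\mathrm{tw}_{\mathcal R_c}(G)$ for each fixed $c$. If a decomposition is supplied, their dependence on $k$ is $2^{O(k\log k)}$ for Chromatic Number and Hamiltonian Cycle, and $2^k$ for Max-Cut. They find the decomposition by monadic second-order model checking, with no explicit time bound.

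Later work reduces computing [1] or 5-approximating [12] such decompositions to vertex deletion to the base class. To my knowledge, a single-exponential algorithm for deletion to rank-width $c$ is known only for $c\le1$ [8].

**sm-width.** Sæther and Telle [19] defined $\mathrm{smw}(G)$ as the branch-width of the function that equals 1 on splits (which have rank at most 1) and equals the maximum size of a crossing matching on other cuts. Sæther [18] obtained dependence $2^{O(k\log k)}$ for Chromatic Number and $2^{O(k)}$ for the other three problems. For $c\ge3$, sm-width and $\mathcal R_c$-treewidth are incomparable [6].

### New results

For disjoint $P,Q\subseteq V$, let $G[P,Q]$ be the $P\times Q$ adjacency submatrix and $\rho(P,Q)$ its rank. A *layout* (rooted branch decomposition) is a rooted binary tree with leaf set $V$. Write $A_t$ for the set of leaves below a node $t$. The *cut matrices* of the layout are the matrices $G[A_t,V\setminus A_t]$ for non-root $t$.

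For a function $\varphi$ on 0/1 matrices, the *$\varphi$-width* of a layout is the maximum of $\varphi$ on its cut matrices. The $\varphi$-width of $G$ is the minimum over all layouts. For example, rank gives rank-width, $\mathrm{rw}(G)$.

**Definition.** Let $\mu_c(M)$ be the least total number of rows and columns whose deletion from $M$ leaves rank at most $c$. The *$c$-defect width* $\mathrm{dw}_c(G)$ is the $\mu_c$-width of $G$.

The deleted vertices may be chosen independently for each cut.

**Theorem 1.** There are deterministic algorithms that, given only $G$ and $c\ge1$, do the following, where $k=\mathrm{dw}_c(G)$.

1. Count Hamiltonian cycles, solve Max-Cut, and solve Edge Dominating Set, in time $2^{O(k)}n^{2^{O(c)}}$.
2. Compute the chromatic number in time $2^{O(k\log(k+2))}n^{2^{2^{O(c)}}}$.

All hidden constants are absolute.

**Proposition 2.** For every $c\ge1$,
$$\mathrm{dw}_c(G)\le \mathrm{tw}_{\mathcal R_c}(G)+1,\qquad \mathrm{dw}_c(G)\le\mathrm{dw}_1(G)\le \mathrm{smw}(G).$$
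Moreover, there are arbitrarily large graphs with $\mathrm{dw}_1\le c+3$ whose $\mathcal R_c$-treewidth and sm-width are both $\Omega_c(n)$.

So Theorem 1 strictly extends the tractability results for these problems in [6] and in [18, 19]. It is also new for $\mathcal R_c$-treewidth itself. The stated times need no decomposition, and the bound for Hamiltonian Cycle drops from $2^{O(k\log k)}$ to $2^{O(k)}$, even for counting.

Since $\mathrm{dw}_c\le\mathrm{tw}+1$, known lower bounds apply. Under ETH, the exponents $O(k)$ and $O(k\log k)$ cannot be replaced by $o(k)$ and $o(k\log k)$ [15, 18].

Next we show that the parameter is as general as a width of its kind can be. A *cut measure* is a function $\varphi$ from 0/1 matrices (possibly empty) to $\mathbb N$ such that:

- $\varphi$ is invariant under transposition and under row and column permutations;
- $\varphi(M')\le\varphi(M)\le\varphi(M')+1$ whenever $M'$ is $M$ with one row or column deleted.

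Examples are rank over any field, matching number, induced matching number, and $\mu_c$.

**Theorem 3.** Assume that $d$-Clique has no $f(d)n^{O(1)}$-time algorithm for any function $f$, as holds under ETH. For every cut measure $\varphi$, the following are equivalent.

- (a) Max-Cut is solvable in time $f(\varphi\text{-width})\,n^{O(1)}$ for some function $f$.
- (b) There are $c$ and a function $g$ with $\mathrm{dw}_c(G)\le g(\varphi\text{-width}(G))$ for all $G$.
- (c) All four problems in Theorem 1 are solvable in time $f(\varphi\text{-width})\,n^{O(1)}$ for some function $f$.

Finally, $\mathrm{dw}_c(G)=0$ exactly when $\mathrm{rw}(G)\le c$. The next theorem therefore shows that our bound for Max-Cut is optimal in $c$ as well as in $k$.

**Theorem 4.** Under ETH, Max-Cut cannot be solved in time $f(\mathrm{rw})\,n^{2^{o(\mathrm{rw})}}$ for any function $f$.

A bound of this form was recently proved for multi-clique-width [3].

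The main idea behind Theorem 1 is to replace $\mu_c$ by a submodular function that charges 1 per deleted vertex and about $k/c$ per unit of remaining rank. Submodularity lets us find a layout. It also lets us choose the deleted sets consistently across the layout, which makes dynamic programming possible.

## 2. Proof of Proposition 2

**Comparison with $\mathcal R_c$-treewidth.** Take a set $X$ whose torso has treewidth $k$. For each component $C$ of $G[X]$, the clique $N(C)$ lies in a bag. By duplicating bags, we obtain a rooted tree decomposition of the torso, of width $k$, in which:

- every node has at most two children;
- each $v\notin X$ has a private leaf whose bag contains $v$;
- each component $C$ has a private leaf whose bag contains $N(C)$.

Label the leaf of $v$ by $v$. Replace the leaf of $C$ by a layout of $G[C]$ with cut ranks at most $c$. Prune unlabelled branches and suppress nodes with one child.

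For a node $t$ of the original tree, its bag meets every edge of $G$ between $A_t$ and $V\setminus A_t$. For a node inside the layout of $C$, deleting $N(C)$ leaves rank at most $c$. Hence $\mathrm{dw}_c(G)\le k+1$.

**Comparison with sm-width.** A split has $\mu_1=0$. Every cut satisfies $\mu_c\le\mu_1\le\mu_0$, and $\mu_0$ is the matching number by König's theorem.

**Separation.** Let $a=c+3$, and let $G$ be the complement of the $a\times m$ grid, with $m$ large. Order the vertices column by column. Any vertex ordering defines a layout whose sets $A_t$ are the prefixes and the singletons. Deleting the last $a$ vertices of a prefix leaves an all-ones cut matrix. Thus $\mathrm{dw}_1(G)\le a$.

The $a\times a$ grid has rank-width $a-1$ [13]. Complementation changes cut ranks by at most one, so its complement has rank-width greater than $c$. Any admissible $X$ therefore misses a vertex in each of $\lfloor m/a\rfloor$ disjoint subgrids. The torso contains $G-X$, whose minimum degree is at least $|V\setminus X|-5$. Hence $\mathrm{tw}_{\mathcal R_c}(G)\ge\lfloor m/a\rfloor-5$.

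Every layout has a cut with at least $n/3$ vertices on each side. Every vertex has a neighbour across this cut. The cut is not complete bipartite, because the grid is connected. So it is not a split. A maximal crossing matching leaves at most four vertices unmatched on one of the sides. Hence $\mathrm{smw}(G)\ge n/3-4$. ∎

## 3. Finding a consistent decomposition

A *$(b,r)$-scheme* for $G$ is a rooted tree whose nodes are labelled by ordered partitions $(P,S,Q)$ of $V$ with $|S|\le b$ and $\rho(P,Q)\le r$. Parts may be empty. The root has label $(V,\emptyset,\emptyset)$, and the leaves have label $(\emptyset,\emptyset,V)$. Each non-leaf node has one of three forms.

- **Introduce $v$.** There is one child, and $v$ moves from the child's $Q$ to $S$.
- **Forget $v$.** There is one child, and $v$ moves from the child's $S$ to $P$.
- **Join.** The children have labels $(P_1,S,P_2\cup Q)$ and $(P_2,S,P_1\cup Q)$, where $P$ is the disjoint union of $P_1$ and $P_2$.

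**Theorem 5.** Given $G$ and $c\ge1$, one can compute a $(21(k+c),\,7c)$-scheme with $O(n^2)$ nodes in time $2^{O(k+c)}n^{O(1)}$, where $k=\mathrm{dw}_c(G)$.

We use three known facts.

- **(F1)** The ranks of submatrices satisfy the following inequality (see [16]):
$$\rho(P,Q)+\rho(P',Q')\ge\rho(P\cap P',Q\cup Q')+\rho(P\cup P',Q\cap Q').$$
- **(F2)** A submodular function can be minimized in polynomial time with polynomially many evaluations [20].
- **(F3)** Let $f:2^V\to\mathbb N$ be symmetric, submodular and polynomial-time computable, with $f(\emptyset)=0$ and $f(\{v\})\le1$ for all $v$. Given $w$, in time $2^{O(w)}n^{O(1)}$ one can either find a layout with all $f(A_t)\le3w+1$, or conclude that no layout has all $f(A_t)\le w$. This is due to Oum and Seymour [16]; see also [19, Theorem 2].

*Proof of Theorem 5.* For an integer $\lambda\ge1$ and disjoint $P,Q\subseteq V$, put
$$g(P,Q)=n-|P|-|Q|+\lambda\rho(P,Q).$$
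An *$A$-pair* is a pair with $P\subseteq A$ and $Q\subseteq V\setminus A$. Let $f_\lambda(A)$ be the minimum of $g$ over $A$-pairs. Then $f_\lambda$ is symmetric, $f_\lambda(\emptyset)=0$, and $f_\lambda(\{v\})\le1$.

**Submodularity.** By (F1),
$$g(P,Q)+g(P',Q')\ge g(P\cap P',Q\cup Q')+g(P\cup P',Q\cap Q'). \tag{1}$$
If the pairs on the left are an $A$-pair and an $A'$-pair, those on the right are an $(A\cap A')$-pair and an $(A\cup A')$-pair. Thus $f_\lambda$ is submodular.

For fixed $A$, the function $\gamma(Z)=g(A\cap Z,\,V\setminus(A\cup Z))$ is also submodular by (1). Minimize $(n+1)\gamma(Z)+|Z|$ using (F2). This computes $f_\lambda(A)$, together with an optimal $A$-pair for which $|P|-|Q|$ is smallest. Call this pair *canonical*.

**Finding a layout.** For $\lambda=1,2,\dots$, apply (F3) to $f_\lambda$ with $w=2\lambda c$, until a layout is returned. A layout witnessing $\mathrm{dw}_c(G)=k$ has all $f_\lambda(A_t)\le k+\lambda c$. So we stop at some $\lambda\le\max(1,\lceil k/c\rceil)$, and then $\lambda c\le k+c$. The returned layout has $f_\lambda(A_t)\le6\lambda c+1\le7\lambda c$.

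Let $(P_t,Q_t)$ be the canonical $A_t$-pair, and put $S_t=V\setminus(P_t\cup Q_t)$. Then
$$|S_t|\le7(k+c),\qquad \rho(P_t,Q_t)\le7c.$$
At the root, $f_\lambda(V)=0$ forces $P_t=V$.

**Consistency.** Suppose $A\subseteq A'$, the pair $(P,Q)$ is canonical for $A$, and $(P',Q')$ is any optimal $A'$-pair. The pairs on the right of (1) are then an $A$-pair and an $A'$-pair, so both are optimal. Minimality of $|P|-|Q|$ gives
$$P\subseteq P',\qquad Q\supseteq Q'. \tag{2}$$

Let $t$ have children $1$ and $2$. Apply (2) to $A_1\subseteq A_t$. Apply it also to $A_1\subseteq V\setminus A_2$, using the optimal pair $(Q_2,P_2)$. Together with the symmetric statements, this gives
$$P_1\cup P_2\subseteq P_t,\qquad Q_1\supseteq P_2\cup Q_t,\qquad Q_2\supseteq P_1\cup Q_t. \tag{3}$$

**Building the scheme.** We produce the labels $(P_t,S_t,Q_t)$ bottom-up. At a leaf of the layout, introduce $V\setminus Q_t$ and then forget $P_t$, which has at most one element.

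At an internal node, put $B=V\setminus(P_1\cup P_2\cup Q_t)$. We have $B\cap A_i\subseteq S_i$ for $i=1,2$, and $B\setminus A_t\subseteq S_t$. Hence $|B|\le21(k+c)$. By (3), introductions turn the children's labels into $(P_1,B,P_2\cup Q_t)$ and $(P_2,B,P_1\cup Q_t)$. Join these, and then forget $P_t\setminus(P_1\cup P_2)$.

Every intermediate middle part is a subset of $B$. Every intermediate matrix $G[P,Q]$ is a submatrix of $G[P_i,Q_i]$ for some $i\in\{1,2,t\}$. Each layout node produces $O(n)$ scheme nodes. ∎

## 4. Max-Cut, Edge Dominating Set and Chromatic Number

Fix a $(b,r)$-scheme with $O(n^2)$ nodes and $b\ge2$, and put $z=2^r$. At a node $(P,S,Q)$, partition $P$ into *classes* according to neighbourhoods in $Q$. There are at most $z$ classes. Each class of a child lies in a single class of its parent.

Call an edge *processed* if it lies in $G[P\cup S]$ and has an end in $P$. At the root, all edges are processed. The newly processed edges at each node are as follows.

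- **Introduce $v$:** the edges from $v$ to $P$. Each class of the child is complete or anticomplete to $v$.
- **Forget $v$:** the edges from $v$ to the new $S$.
- **Join:** the edges between $P_1$ and $P_2$. Each class of $P_1$ is complete or anticomplete to each class of $P_2$. No edge is processed in both children.

Thus the new edges always form bicliques whose sides are child classes or single vertices. The records below combine the usual treewidth records on $S$ with clique-width records on the classes, as in [10, 14].

**Max-Cut.** The record of $X\subseteq P\cup S$ consists of $X\cap S$ and the numbers $|X\cap K|$ for all classes $K$. For each record, store the maximum number of processed edges cut by a set with that record. There are at most $2^b(n+1)^z$ records.

At an introduce node, try both sides for the new vertex. At a join, combine all pairs of records that agree on $S$. At every node, the child records and this choice determine the new record and the number of new edges cut. The total time is $2^{O(b)}n^{O(z)}$.

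**Edge Dominating Set.** Some minimum edge dominating set is a matching [22]. It therefore suffices to find the least size of a vertex cover $X$ such that $G[X]$ has a perfect matching. The answer is $|X|/2$.

A partial solution consists of a set $X\subseteq P\cup S$ covering the processed edges and a matching $F$ of processed edges inside $X$. Its record consists of:

- $|X|$, $X\cap S$ and $V(F)\cap S$;
- for each class $K$, whether $K\subseteq X$, and the number $|(K\cap X)\setminus V(F)|$.

We compute all attainable records. There are at most $4^b(2n+2)^{z+1}$ of them.

At an introduce node, choose whether the new vertex is in $X$. At a join, require the sets $X\cap S$ to agree and the matched subsets of $S$ to be disjoint. A new biclique is covered exactly when one of its sides lies in $X$, which the records determine.

Then choose how many matching edges to add in each new biclique. A choice is realizable exactly when the total demand on each class or single vertex is at most its number of unmatched vertices in $X$. There are at most $(n+1)^{z^2}$ choices at a join. At other nodes, at most one edge is added. These data determine the new record. The total time is $2^{O(b)}n^{O(z^2)}$.

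**Chromatic Number.** A partial solution is a partition of $P\cup S$ into nonempty independent sets, called colours. The *type* of a colour $I$ is $(I\cap S,\{K:I\cap K\ne\emptyset\})$. The record is the multiset of types. There are at most $b^b2^{zb}(n+1)^{2^z}$ records, and we compute the attainable ones.

An introduced vertex either forms a new colour or joins a colour containing none of its neighbours. Types determine which colours are allowed. Forgetting a vertex only updates types.

At a join, the colourings of $P\cup S$ are exactly those obtained as follows.

1. Take colourings of $P_1\cup S$ and $P_2\cup S$ that induce the same partition of $S$.
2. Unite the colours that have the same nonempty intersection with $S$.
3. Unite some disjoint pairs of colours avoiding $S$, with one colour from each child in each pair.
4. Require that no united pair contains an edge between $P_1$ and $P_2$.

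The last condition and the resulting types depend only on the old types. In step 3 it therefore suffices to choose the number of united pairs for each pair of types. There are at most $(n+1)^{4^z}$ choices.

The chromatic number is the least size of an attainable multiset at the root. Since $2^{zb}\le\max(b^b,2^{z2^z})$, the total time is $2^{O(b\log b)}n^{2^{O(z)}}$.

## 5. Counting Hamiltonian cycles

We count cycle covers with signs so that disconnected covers cancel. The cancellation is the determinant–permanent identity of Goulden and Jackson [11], written with commuting and anticommuting variables as in [17]. Determinants were used for single-exponential counting on bounded treewidth in [4].

### The algebra

A *site* is a vertex or an auxiliary symbol. Each site $a$ has two *even* generators $x_a,y_a$ and two *odd* generators $\xi_a,\eta_a$. We work in the $\mathbb Q$-algebra with these relations:

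- even generators commute with everything;
- odd generators anticommute with each other and square to zero;
- $x_v^2=y_v^2=0$ for vertices $v$, with no such relation for auxiliary sites.

Identify a site $a$ with its quadruple $(x_a,y_a,\xi_a,\eta_a)$. For two quadruples define
$$h(a,a')=x_ay_{a'}+x_{a'}y_a+\xi_a\eta_{a'}+\xi_{a'}\eta_a.$$
This is symmetric and additive in each argument. For sites it is central, and it is nilpotent if one of them is a vertex. So all exponentials below are finite sums and satisfy $e^{\Phi+\Psi}=e^\Phi e^\Psi$.

Fix a vertex $v_0$. For a vertex $v$, every element $F$ has a unique expansion $\sum_m mF_m$, where $m$ ranges over the 16 square-free monomials in $x_v,y_v,\eta_v,\xi_v$ (in this order) and $F_m$ does not involve $v$. Define
$$L_vF=F_{x_vy_v}+F_{\eta_v\xi_v}\quad(v\neq v_0),\qquad L_{v_0}F=F_{x_{v_0}y_{v_0}}.$$
The extracted monomials are central. Hence the maps $L_v$ commute with each other, and $L_v$ commutes with multiplications, substitutions and derivatives that do not involve $v$. Put $L_P=\prod_{v\in P}L_v$.

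**Lemma 6.** $L_V\exp\big(\sum_{uv\in E}h(u,v)\big)$ is twice the number of Hamiltonian cycles of $G$.

*Proof.* The exponential equals $\prod(1+x_uy_v)(1+\xi_u\eta_v)$, taken over ordered adjacent pairs $(u,v)$. A term selects arcs of two kinds. It survives $L_V$ exactly when each vertex has one entering and one leaving arc, both of the same kind, and $v_0$ uses the kind $xy$.

The surviving terms are therefore the covers of $V$ by disjoint directed cycles of length at least two, with a kind assigned to each cycle. A cycle of kind $xy$ contributes $1$. A cycle of kind $\xi\eta$ contributes $-1$, because
$$\xi_1\eta_2\,\xi_2\eta_3\cdots\xi_\ell\eta_1=-(\eta_1\xi_1)(\eta_2\xi_2)\cdots(\eta_\ell\xi_\ell).$$
After summing over kinds, each cycle avoiding $v_0$ contributes a factor $1-1=0$. Only directed Hamiltonian cycles remain. ∎

### The dynamic program

At a node $(P,S,Q)$, take one auxiliary site for each class. Write $K(v)$ for the site of the class containing $v$. We compute
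$$F=L_Pe^{\Phi},\qquad\text{where}\quad \Phi=\sum_{uv\text{ processed}}h(u,v)+\sum_{v\in P}h(v,K(v)).$$
At a leaf, $F=1$. At the root, setting the auxiliary generators to zero gives the quantity in Lemma 6.

The element $F$ involves only $S$ and the class sites. In $\Phi$, each auxiliary generator is multiplied by a generator of $P$. So $F$ has degree at most $2|P|$ in the auxiliary generators, and it has at most $16^b(2n+1)^{4z}$ monomials. Its coefficients are integers with $O(n^2)$ bits, since $e^\Phi$ is a product of $O(n^2)$ factors of the form $1+\text{monomial}$. We store $F$ explicitly.

**Introduce $v$.** Let $K'$ be a class of the child, contained in the new class $K$. Substitute the quadruple $K+v$ for $K'$ if $K'$ is complete to $v$, and substitute $K$ otherwise. This is an algebra homomorphism that commutes with $L_P$ and sends the child's $\Phi$ to the new $\Phi$. It therefore sends the child's $F$ to the new $F$.

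**Forget $v$.** Let $F'$ be the child's element, with each class renamed as the new class containing it. Then
$$F=L_v\Big(F'\exp\Big(h(v,K(v))+\sum_{u\in S\cap N(v)}h(u,v)\Big)\Big),$$
because the added exponent does not involve $P\setminus\{v\}$.

**Join.** Use distinct auxiliary sites for the two children, and put $\Phi_0=\Phi_1+\Phi_2$. Since $\Phi_1$ does not involve $P_2$ and $\Phi_2$ does not involve $P_1$,
$$F_1F_2=L_Pe^{\Phi_0}.$$
For a child class $K$, let $\sigma_K$ be the sum of the quadruples of its vertices. The new edges contribute the exponent
$$\Psi=\sum_{K\sim K'}h(\sigma_K,\sigma_{K'}),$$
summed over complete pairs of classes $K\subseteq P_1$, $K'\subseteq P_2$.

We insert this exponent by differentiation. Define the quadruple of operators
$$\partial_K=\Big(\frac{\partial}{\partial y_K},\ \frac{\partial}{\partial x_K},\ -\frac{\partial}{\partial\eta_K},\ \frac{\partial}{\partial\xi_K}\Big).$$
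An odd derivative moves its generator to the front of a monomial, with the resulting sign, and removes it. The site $K$ occurs in $\Phi_0$ only through $h(\sigma_K,K)$. Hence, coordinate by coordinate,
$$\partial_Ke^{\Phi_0}=\sigma_Ke^{\Phi_0}.$$

Let $\delta,\delta'$ be odd coordinates of these operators, and let $\alpha,\alpha'$ be the corresponding coordinates of the sums $\sigma$. Since $\alpha'$ is odd and contains no auxiliary generator,
$$\delta\delta'e^{\Phi_0}=\delta(\alpha'e^{\Phi_0})=-\alpha'\alpha\, e^{\Phi_0}=\alpha\alpha'e^{\Phi_0}.$$
The same conclusion holds for even coordinates. Thus the operator $\Theta=\sum_{K\sim K'}h(\partial_K,\partial_{K'})$, with products read as compositions, satisfies $\Theta e^{\Phi_0}=\Psi e^{\Phi_0}$.

The operator $\Theta$ commutes with $L_P$ and with multiplication by $\Psi$. Consequently $\Theta^je^{\Phi_0}=\Psi^je^{\Phi_0}$, and
$$L_Pe^{\Phi_0+\Psi}=\sum_{j=0}^{n}\frac{\Theta^j(F_1F_2)}{j!}.$$
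The sum stops at $n$ because $\Theta$ lowers the auxiliary degree by two. Replacing each child class by the parent class containing it now gives $F$.

Every step takes time polynomial in $16^b(2n+1)^{8z}$ and uses numbers with $n^{O(1)}$ bits. The total time is $2^{O(b)}n^{O(z)}$.

**Proof of Theorem 1.** Compute the scheme of Theorem 5. Run the four dynamic programs with $b=21(k+c)$ and $z=2^{7c}$. Factors depending only on $c$ are absorbed by the stated powers of $n$. ∎

## 6. The converse

### 6.1 Unavoidable cuts

Let $I_p$ be the $p\times p$ identity matrix and $\bar I_p$ its entrywise complement. Let $U_p$ have entry 1 in position $(i,j)$ exactly when $i\le j$.

Balogh and Bollobás [2] proved that, for every $p$, a 0/1 matrix with sufficiently many distinct columns contains $I_p$, $\bar I_p$ or $U_p$ as a submatrix, up to row and column permutations. In particular, this holds for matrices of sufficiently large rank. These three patterns also underlie the classification of width measures in [7].

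A *blow-up* of a matrix replaces each row and column by any number of copies, possibly zero. The *$t$-fold* blow-up uses exactly $t$ copies. A *padded* blow-up may also have extra zero rows and columns. A padded blow-up of $I_p$ or $U_p$ is a blow-up of $I_{p+2}$ or $U_{p+2}$, respectively.

**Lemma 7.** Every cut measure $\varphi$ satisfies at least one of the following.

- (A) There are $c$ and a nondecreasing $g$ with $\mu_c(M)\le g(\varphi(M))$ for all $M$.
- (B) $\varphi$ is bounded on $\{I_p:p\geq1\}$ or on $\{\bar I_p:p\ge1\}$.
- (C) For one of the sequences $(I_p)$, $(\bar I_p)$, $(U_p)$, and for each $p$, $\varphi$ is bounded on the blow-ups of its $p$-th member.

*Proof.* Let $\mathcal M_k=\{M:\varphi(M)\le k\}$. This family is closed under submatrices. If some $\mathcal M_k$ has unbounded rank, it contains one of the three sequences entirely. The first two give (B). The third gives (C), because every blow-up of $U_p$ is a submatrix of a larger $U_{p'}$.

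Otherwise, for each $k$ there is $R(k)$ such that matrices in $\mathcal M_k$ have at most $R(k)$ distinct rows and at most $R(k)$ distinct columns. Suppose (A) fails. Fix $p$, and choose $c$ so that rank greater than $c$ forces one of the three patterns of order $p$. For some $k$, the function $\mu_c$ is unbounded on $\mathcal M_k$.

Given $t$, choose $M\in\mathcal M_k$ with $\mu_c(M)>2tR(k)$. Delete the rows and columns that occur fewer than $t$ times in $M$. At most $2tR(k)$ are deleted, so the remaining matrix has rank greater than $c$. Hence $M$ contains the $t$-fold blow-up of one of the three patterns of order $p$.

One pattern occurs for infinitely many $t$, so all its blow-ups lie in $\mathcal M_k$. One sequence supplies such a pattern for infinitely many $p$, and hence for every $p$. This is (C). ∎

### 6.2 Two reductions

We reduce from Multicoloured Clique. The input graph has vertex set $\{1,\dots,N\}$, partitioned into $V_1,\dots,V_d$ with $d\ge2$, and we seek a clique meeting every part. This problem is equivalent to $d$-Clique. Under ETH it has no $f(d)N^{o(d)}$-time algorithm [5].

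Let $E_{ij}=E_{ji}$ be the set of edges between $V_i$ and $V_j$. Call the sets $V_i$ *left groups* and the sets $E_{ij}$ *right groups*. There are $D=d+\binom d2$ groups, which we may assume are nonempty. Their members are *items*.

For $v\in V_i$ and $e\in E_{ij}$, define the *conflict* $\pi(v,e)=(v-e_i)^2$, where $e_i$ is the end of $e$ in $V_i$. All other pairs have conflict zero. The clique exists exactly when one can select an item from each group with total conflict zero.

Say that a layout is *near* a family of matrices if each of its cut matrices, after deleting at most five rows and permuting, is a submatrix of a member of the family. Our layouts come from vertex orderings. Singleton cuts are trivial, so we only check prefixes.

**Lemma 8.** Let $M$ be a $p\times p$ 0/1 matrix with $p\ge d(d-1)$. Let $M'$ be an integer matrix with $MM'=\gamma I_p$ over $\mathbb Z$, where $\gamma\geq1$. Suppose $p$, $\gamma$ and the absolute values of the entries of $M'$ are $N^{O(1)}$. In polynomial time one can construct an equivalent Max-Cut instance with a layout near the padded blow-ups of $M$. One can also construct an equivalent instance with a layout near the identity matrices.

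*Proof.* **A quadratic objective.** Encode a group with items $u_0,\dots,u_\ell$ by spins $s_1,\dots,s_\ell\in\{\pm1\}$. An assignment is *valid* if $s_1\ge\dots\ge s_\ell$ in every group. It then selects $u_j$, where $j$ is the number of positive spins. For any integer function $a$ on the group,
$$2a(\text{selected item})=2a(u_0)+\sum_{j=1}^{\ell}\big(a(u_j)-a(u_{j-1})\big)(1+s_j).$$

Expand $4(v-e_i)^2=4v^2+4e_i^2-2(2v)(2e_i)$ for each of the $d(d-1)$ pairs $(V_i,E_{ij})$. On valid assignments, four times the total conflict equals
$$q_0(s)=\ell_0(s)+\sum_{i=1}^p\alpha_i(s)\beta_i(s).$$
Here $\ell_0$ is affine, the $\alpha_i$ are linear forms in the left spins, and the $\beta_i$ are linear forms in the right spins. Unused forms are zero. All coefficients are polynomially bounded integers.

Put $q=q_0+\Lambda\sum(1-s_j)(1+s_{j+1})$, summing over consecutive spins within each group. Choose $\Lambda$ larger than the sum of the absolute values of the coefficients of $q_0$. Then $q>0$ on invalid assignments. So the clique exists exactly when $\min q\le0$.

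**Realizing $\gamma q$.** Max-Cut is equivalent to minimizing the energy $\sum_{uv\in E}s_us_v$. After optimizing its inner vertices, a new $u$–$v$ path contributes $-1-s_us_v$ if it has length two, and $-2+s_us_v$ if it has length three. Thus a *bundle* of $|a|$ parallel paths realizes any integer term $as_us_v$, up to a known constant. These gadgets are from [10].

Create a *hub* vertex for every spin, and a vertex $o$ whose spin we may assume is $+1$. Realize the linear terms of $\gamma q$ by bundles to $o$. Realize the terms in consecutive spins by bundles between their hubs. It remains to realize
$$\gamma\alpha^{\mathsf T}\beta=\alpha^{\mathsf T}M\beta',\qquad\text{where }\beta'=M'\beta.$$

For each term $as$ of $\alpha_i$, give the hub of $s$ exactly $|a|$ new *satellites* of row type $i$. Do the same for each term of $\beta'_j$, using column type $j$. Join satellites of row type $i$ to those of column type $j$ whenever $M_{ij}=1$.

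Tie each satellite $u$ to its hub by a bundle realizing $-\Lambda'\operatorname{sign}(a)\,s\,s_u$, where $\Lambda'$ exceeds the number of satellites. In an optimum, $s_u=\operatorname{sign}(a)s$. Otherwise, flipping $u$ and reoptimizing its bundle would lower the energy. The satellite edges then contribute exactly $\alpha^{\mathsf T}M\beta'$. So the minimum energy is $\gamma\min q$ plus a known constant.

For the second construction, take $\gamma=1$ and expand $\alpha^{\mathsf T}\beta$ into monomials $a\,s\,s'$. Realize each by $|a|$ disjoint edges, whose ends are new satellites tied to $\operatorname{sign}(a)s$ and to $s'$.

**The ordering.** Start with $o$. List the hubs group by group, with left groups first and spins in their given order. Put each hub's satellites after it. Immediately after each hub or satellite, insert the inner vertices of its bundles to earlier vertices, one path at a time.

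From a prefix, delete $o$, its last two hubs, its last satellite and its last vertex. No bundle edge now crosses the cut. All left satellites precede all right satellites. So the remaining matrix is a padded blow-up of $M$ in the first construction, and the matrix of a matching in the second. ∎

**Lemma 9.** In polynomial time one can construct an equivalent Max-Cut instance whose complement has a layout near the padded blow-ups of $I_p$, where $p=3\binom{D+2}2$. One can also construct an equivalent instance whose complement has a layout near the identity matrices.

*Proof.* **Weights.** Let there be $m$ items. Give a pair of items weight $w=2N^2-\pi$ if they lie in different groups, and weight zero otherwise. For a set $Y$ of $D$ items, its total pair weight $w(Y)$ is at most $2N^2\binom D2$. Equality holds exactly when $Y$ selects one item per group with no conflict.

Let $\Delta$ be the maximum weighted degree of an item. Add two elements $o,\bar o$, each in a group of its own. All weights at $o$ are zero. Choose the weights from items to $\bar o$ so that every item has weighted degree $\Delta$. The cut around $Y\cup\{o\}$ then has weight $\Delta D-2w(Y)$. So the clique exists exactly when some such cut has weight at most
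$$\tau=\Delta D-4N^2\tbinom D2.$$
If $\tau<0$, output a trivial no-instance. Assume $\tau\geq0$.

Between any two groups, $w$ is a sum of at most three products $\alpha(u)\beta(u')$ of nonnegative integer functions. The only nontrivial case is
$$2N^2-(v-e_i)^2=2v\cdot e_i+(N^2-v^2)\cdot1+1\cdot(N^2-e_i^2).$$

**The graph.** Build a graph $G'$ with a hub for every element. For each product, give each $u$ in the first group $\alpha(u)$ new satellites, and each $u'$ in the second group $\beta(u')$ new satellites. Join these two sets of satellites completely. For the second construction, instead use $w(u,u')$ disjoint edges between new satellites for each pair $u,u'$. In both cases, exactly $w(u,u')$ edges join satellites of $u$ to satellites of $u'$.

Join every satellite to its hub by $\tau+1$ paths of length two. The *block* of an element consists of its hub, its satellites, the inner vertices of these paths, and additional pendant vertices at the hub. Choose a sufficiently large, polynomially bounded $Z>2\tau$. Add pendant vertices so that the block sizes are
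$$Z\text{ for each item},\qquad(2m-D)Z\text{ for }o,\qquad(m+D)Z\text{ for }\bar o.$$
Then $n=4mZ$.

Let $G$ be the complement of $G'$. We have
$$\mathrm{cut}_G(X)=n^2/4-(|X|-n/2)^2-\mathrm{cut}_{G'}(X).$$
Ask for a cut of size at least $n^2/4-\tau$.

**Correctness.** A clique gives such a cut: take the blocks of $o$ and of the selected items.

Conversely, such a cut satisfies $\mathrm{cut}_{G'}(X)\le\tau$ and $\big||X|-n/2\big|\le\tau$. Every satellite is on its hub's side, because of the $\tau+1$ paths. At most $\tau$ other vertices are separated from their hubs, since they are adjacent to them in $G'$.

Let $X^*$ be the union of the blocks whose hubs lie in $X$. Its size is a multiple of $Z$ within $2\tau$ of $n/2$, so $|X^*|=n/2$. The blocks of $o$ and $\bar o$ have total size $3n/4$, so they lie on opposite sides. We may assume that $X^*$ contains the block of $o$. It then contains the blocks of exactly $D$ items, forming a set $Y$, and
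$$\Delta D-2w(Y)\le\mathrm{cut}_{G'}(X)\le\tau.$$
Thus the clique exists.

**The ordering.** List the blocks group by group. In each block, list the hub, its pendant vertices, and then each satellite followed by the inner vertices of its paths. After deleting the last hub and the last satellite of a prefix, only edges between satellites cross in $G'$.

In the first construction, these edges come from at most $p$ vertex-disjoint bicliques, each with one side entirely before the other. They give a padded blow-up of $I_p$. In the second construction, they form a matching. ∎

### 6.3 Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Theorem 1 gives (b)⇒(c), and (c)⇒(a) is immediate.

Suppose (b) fails. Then (A) of Lemma 7 fails, so (B) or (C) holds. Choose a reduction according to the case.

| Case | Reduction |
|---|---|
| (B) for $(I_p)$ | Lemma 8, second construction |
| (B) for $(\bar I_p)$ | Lemma 9, second construction |
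| (C) for $(I_p)$ or $(U_p)$ | Lemma 8 with $p=d(d-1)$ and $M=I_p$ or $U_p$; both have integer inverses |
| (C) for $(\bar I_p)$ | Lemma 9, first construction |

Complementing a graph complements its cut matrices. Restoring five rows increases $\varphi$ by at most five. So in each case the constructed graph has $\varphi$-width bounded by a function of $d$. An algorithm as in (a) would solve $d$-Clique in time $f'(d)N^{O(1)}$, contrary to the assumption. ∎

The reductions output the layout, so the hardness persists when a layout is supplied.

*Proof of Theorem 4.* Put $c=\lceil2\log_2d\rceil$ and $p=2^c-1\ge d(d-1)$. Index rows and columns by the nonzero vectors of $\mathrm{GF}(2)^c$, and define
$$M_{uv}=\langle u,v\rangle\in\{0,1\},\qquad M'_{uv}=-(-1)^{\langle u,v\rangle}.$$
The matrix $M$ has rank at most $c$ over $\mathrm{GF}(2)$, as do its padded blow-ups. Over the integers, orthogonality of characters gives
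$$(MM')_{uu'}=-\frac12\sum_{v\in\mathrm{GF}(2)^c}\big(1-(-1)^{\langle u,v\rangle}\big)(-1)^{\langle v,u'\rangle}=2^{c-1}[u=u'].$$
Here the added term $v=0$ vanishes.

Lemma 8 therefore produces an equivalent Max-Cut instance of size $N^{O(1)}$ and rank-width at most $c+5=O(\log d)$. An $f(\mathrm{rw})\,n^{2^{o(\mathrm{rw})}}$-time algorithm would solve Multicoloured Clique in time $f'(d)N^{o(d)}$, contradicting ETH. ∎

## 7. Scope

Theorem 3 concerns widths defined by cut measures, and its hardness comes from Max-Cut. It does not exclude more general parameters for Hamiltonian Cycle or Chromatic Number alone. Our optimality claims concern the order of the exponents. In particular, we do not improve the base 2 obtained in [6] for Max-Cut with a supplied decomposition. Our algorithms avoid computing $\mathcal R_c$-treewidth, and we do not settle whether that can be done in single-exponential time.
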